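\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\csph}{\widehat{\C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bV}{\overline{\mathcal{V}}}
\newcommand{\bh}{\bar h}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\veps}{\varepsilon}
\newcommand{\mG}{\mathrm{m}_G}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{When is a paper surface a Riemann surface?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A paper surface is a closed surface made from plane polygons by gluing
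countably many pairs of boundary segments. De Carvalho and Hall gave a
sufficient condition for its complex structure to extend uniquely over
the singular set. Here that condition is weakened to the divergence of
$\int_0 dr/m(q;r)$ at each singular point~$q$, where $m(q;r)$ is the
measure of a ball in the scar, and this is shown to be sharp. A further
criterion, in terms of Dirichlet integrals, is proved to be sufficient.
It is also necessary: this is proved for countable singular sets, and
follows in general from a recently announced removability theorem.
Both existence and uniqueness of the extension can fail. In particular,
there is no extension in the example with polynomially decreasing
lengths left open by de Carvalho and Hall.
\end{abstract}

\maketitle

\section{Introduction}

Gluing finitely many pairs of boundary segments of a polygon, so as to
close it up into an oriented surface, always produces a Riemann
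surface. When infinitely many pairs are glued, as happens for
generalized pseudo-Anosov maps, the resulting \emph{paper surface}~$S$
has an evident complex structure only away from a compact, totally
disconnected \emph{singular set}~$\Sigma$. This set lies in the
\emph{scar}~$G$, the image of the boundary of the polygon. If the
complex structure extends over~$\Sigma$ in exactly one way, then~$S$ is
called a \emph{Riemann paper surface}.

De Carvalho and Hall found a sufficient condition for this, first for
isolated singular points~\cite[Theorem~59]{dCH1} and then in
general~\cite[Theorem~19]{dCH2}. The structure extends uniquely over a
clopen subset~$\Lambda$ of~$\Sigma$ if
\begin{equation}\label{eq:old}
\int_0\frac{dr}{\operatorname{cm}_\Lambda(q;r)+
r\operatorname{cn}_\Lambda(q;r)}=\infty\qquad\text{for all }q\in\Lambda.
\end{equation}
Here $\operatorname{cm}_\Lambda(q;r)$ is the measure of the component
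containing~$q$ of the $r$-neighborhood of~$\Lambda$ in~$G$, and
$\operatorname{cn}_\Lambda(q;r)$ is the number of boundary points of that
component. They knew no paper surface for which the extension fails,
and they left undecided an example whose segment lengths decrease
polynomially~\cite[Remark~22]{dCH2}.

The following statements summarize the results of this paper. Write
$m(q;r)$ for the measure of the ball of radius~$r$ about~$q$ in~$G$.

\medskip
\noindent\textbf{Integral Condition (Theorems~\ref{thm:integral}
and~\ref{thm:sharp})}\ \ \emph{If $\int_0 dr/m(q;r)=\infty$ at every
singular point~$q$, then~$S$ is a Riemann paper surface. No concave upper
bound on $m(q;r)$ whose reciprocal is integrable guarantees that an
extension exists, even if there is only one singular point.}

\medskip
\noindent\textbf{Characterization (Theorem~\ref{thm:char})}\ \
\emph{Consider the continuous functions on~$S$ with finite Dirichlet
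integral on the polygon. The surface is a Riemann paper surface if and
only if each singular point has zero capacity for these functions, and
any two of them satisfy $\int df\wedge dg=0$.}

\medskip
\noindent\textbf{Failure of extension (Theorems~\ref{thm:poly}
and~\ref{thm:nonunique})}\ \ \emph{In the polynomial example of de
Carvalho and Hall the complex structure has no extension. There is also
a paper sphere on which it has uncountably many.}
\medskip

One implication in the characterization, the necessity of the identity
$\int df\wedge dg=0$ when~$\Sigma$ is uncountable, rests on a theorem from
the recent preprint~\cite{OAI}, quoted below as
Theorem~\ref{thm:announced}. Nothing else in the paper depends on that
theorem. The metric on the scar is not enough for a characterization:
Example~\ref{ex:symmetric} gives two foldings of one square, with
isometric scars, of which exactly one is a Riemann paper surface.

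Other related work comes from the uniformization of metric surfaces.
Vasconcelos~\cite{Vas} obtains quasisymmetric parameterizations for a
class of Ahlfors regular paper spheres. Rajala's theorem~\cite{Raj} gives
quasiconformal ones when balls have area at most~$Cr^2$. The integral
condition requires no such bound, and no uniformity in~$q$. The main
difficulty in proving it sufficient is uniqueness, because for general
metric surfaces the vanishing of the capacity of every point does not
imply quasiconformal uniformizability~\cite[Proposition~1.11]{NR}. The
nested annuli of~\cite{dCH2} are replaced by an area inequality
(Lemma~\ref{lem:area}), which uses the standard covering showing that
trees have Nagata dimension at most one~\cite{LS}. In the
characterization, a chart is built from an energy minimizer and its
conjugate. This is a classical plan, which Rajala~\cite{Raj} carried out
on metric surfaces.

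Sections~\ref{sec:background} and~\ref{sec:paper} collect background
material. The two criteria are stated, illustrated and proved in
Section~\ref{sec:conformal}. Section~\ref{sec:failure} contains the
negative results, and Section~\ref{sec:modulus} records a modulus of
continuity for the charts.

\section{Background}\label{sec:background}

Standard facts about quasiconformal maps, about capacity and harmonic
measure, and about plane topology are used freely: see~\cite{LV},
\cite{GM} and~\cite{Why} respectively. Three more specific results are
needed.

A compact totally disconnected set $E\subset\C$ has \emph{absolute area
zero} if every univalent map $\C\sm E\to\C$ omits a set of zero area.

\begin{thm}[{\cite[IV.2B and IV.4B]{AS}}]\label{thm:AS}
If~$E$ has absolute area zero and lies in a domain~$W$, then every
bounded univalent map on $W\sm E$ extends univalently to~$W$.
\end{thm}

The next statement is the classical solution of Chebotarev's problem:
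see~\cite[Chapter~IV]{Gol} and~\cite[\S23]{Str}.

\begin{thm}\label{thm:cheb}
Let $Z\subset\C$ be a finite set with at least two points. There is a
continuum of least logarithmic capacity containing~$Z$. It is a finite
tree of analytic arcs whose ends lie in~$Z$. If~$g$ is its Green's function
with pole at~$\infty$, then $(2\,\partial g/\partial z)^2$ is a rational
function whose poles are simple and lie in~$Z$.
\end{thm}

A compact set $E\subset\C$ is \emph{conformally removable} if every
homeomorphism of~$\C$ which is conformal off~$E$ is conformal. The
following result is announced in~\cite[Theorem~5.1]{OAI}, and is quoted
in the form given by Ntalampekos~\cite[\S1.3]{Nta}.

\begin{thm}\label{thm:announced}
If $E\subset\C$ is compact, totally disconnected and conformally
removable, then every continuous function on~$\C$ which belongs to
$W^{1,2}(\C\sm E)$ belongs to $W^{1,2}(\C)$.
\end{thm}

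\section{Paper surfaces}\label{sec:paper}

The terminology is that of~\cite{dCH1,dCH2}.

\begin{defns}[Paper surface, scar, singular set]
Let~$P$ be a finite disjoint union of plane polygons, with its intrinsic
metric. A \emph{paper-folding scheme} is a collection of pairs of
segments of~$\partial P$, with disjoint interiors and covering
almost all of~$\partial P$, the segments of each pair being identified by
an orientation-reversing isometry. A \emph{fold} pairs the two halves of
a segment. The scheme is \emph{plain} if~$P$ is a single polygon and no
two pairings are linked.

Let $\pi\colon P\to S$ be the projection to the metric quotient, which is
defined by the largest semi-metric below that of~$P$ vanishing on paired
points. If~$S$ is a closed surface, as is assumed throughout, it is a
\emph{paper surface}. The \emph{scar} $G=\pi(\partial P)$ has an intrinsic
metric~$d_G$, and a measure~$\mG$ obtained by pushing forward arc length.
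Put $m(q;r)=\mG(B_G(q;r))$, the ball being open.

A point of~$G$ is a \emph{vertex} unless it has exactly two preimages,
neither a corner of~$P$. The closure of the set of vertices is
denoted~$\bV$. The \emph{singular set}~$\Sigma$ consists of the points with
infinitely many preimages and the accumulation points of vertices. Put
$\Omega=S\sm\Sigma$.
\end{defns}

\begin{thm}[\cite{dCH1}; see also {\cite[\S\S3--4]{dCH2}}]\label{thm:facts}
\mbox{}
\begin{enumerate}[a)]
\item A plain scheme gives a topological sphere.
\item The sets $\Sigma\subset\bV$ are compact and totally disconnected, and
$\mG(\bV)=0$.
\item $d_G$ is the quotient of the arc length metric on~$\partial P$. The
scar is a local dendrite of finite length. In particular, each of its
points is the center of a closed ball which is a metric tree.
\item $S\sm\bV$ is flat and the points of $\bV\sm\Sigma$ are cone points,
so that~$\Omega$ has a natural complex structure. In~$\Omega$ the scar is
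locally a finite union of segments.
\end{enumerate}
\end{thm}

An open Jordan disk in~$S$ is \emph{admissible} if its boundary is a
smooth curve in~$\Omega$. Since~$\Sigma$ is compact and totally
disconnected, it can be covered by finitely many admissible disks with
disjoint closures and arbitrarily small diameters. For the same reason,
$W\sm\Sigma$ is connected whenever~$W$ is open and connected.

A \emph{chart} on an open set $U\subset S$ is a continuous injection
$U\to\C$ which is holomorphic on $U\sm\Sigma$. An \emph{extension} is a
complex structure on the topological surface~$S$ which restricts to that
of~$\Omega$. Thus~$S$ is a Riemann paper surface when it has exactly one
extension.

Fix a bi-Lipschitz identification of a collar of~$\partial P$ in~$P$ with
$\partial P\times[0,\bh]$ which is the identity on~$\partial P$. Points of
the collar are written $(x,h)$, or $x+ih$ with~$x$ an arc length
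parameter. These coordinates change areas and Dirichlet integrals by
bounded factors. For non-empty $A\subset G$ put
\[
\rho_A(x,h)=\min\bigl(\bh,\ \max(d_G(\pi(x),A),\,h)\bigr),
\]
with $\rho_A=\bh$ outside the collar, and write $\rho_q=\rho_{\{q\}}$.

\begin{rmk}\label{rmk:lip}
By the definition of the quotient metric, a Lipschitz function on~$P$
which agrees at paired points descends to a Lipschitz function on~$S$.
This applies to~$\rho_A$, with a constant independent of~$A$. Every such
function maps~$\bV$ to a null subset of~$\R$, since $\pi^{-1}(\bV)$ has
zero length.
\end{rmk}

\section{Conformal structures on paper surfaces}\label{sec:conformal}

\subsection{Statement of results}

\begin{thm}\label{thm:integral}
Let~$W$ be an open subset of a paper surface~$S$, and suppose that
\begin{equation}\label{eq:new}
\int_0\frac{dr}{m(q;r)}=\infty
\end{equation}
for every $q\in\Sigma\cap W$. Then the complex structure of $W\sm\Sigma$
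extends uniquely to~$W$, and $\Sigma\cap W$ locally has absolute area
zero. In particular, if~\eqref{eq:new} holds on all of~$\Sigma$, then~$S$
is a Riemann paper surface.
\end{thm}

Since $m(q;r)\le\operatorname{cm}_\Lambda(q;r)$, condition~\eqref{eq:old}
implies~\eqref{eq:new}. Taking $W=\Omega\cup\Lambda$ therefore
recovers~\cite[Theorem~19]{dCH2}.

\begin{defns}[$\cD$, polar point, Stokes condition]
Let~$\cD$ be the algebra of continuous functions $f\colon S\to\R$ which
lie in $W^{1,2}_{\mathrm{loc}}(\Omega)$ and have finite \emph{energy}
$\|df\|^2=\int_\Omega|df|^2$. A point~$q$ is \emph{polar} if there are
functions $f\in\cD$ with $f(q)=1$ which have arbitrarily small energy and
are supported in arbitrarily small neighborhoods of~$q$. The
\emph{Stokes condition} is that
\[
\int_\Omega df\wedge dg=0\qquad\text{for all }f,g\in\cD.
\]
\end{defns}

In the definition of a polar point, truncating~$2f$ makes $0\le f\le1$,
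with $f=1$ near~$q$. Logarithmic cutoff functions show that the points
of~$\Omega$ are polar, and that \emph{if there is an extension, then every
point is polar}.

\begin{thm}\label{thm:char}
Consider the following statements about a paper surface~$S$.
\begin{enumerate}[a)]
\item Every singular point is polar, and the Stokes condition holds.
\item There is an extension in which~$\Sigma$ has zero area and
$\cD\subset W^{1,2}(S)$.
\item $S$ is a Riemann paper surface.
\end{enumerate}
Then a) and b) are equivalent, and they imply~c). If~$\Sigma$ is countable,
then the Stokes condition always holds and all three statements are
equivalent. Given Theorem~\ref{thm:announced}, all three are equivalent
for every~$\Sigma$.
\end{thm}

\begin{rmk}
Statement~a) concerns only the boundary identifications. Segments are
removable for continuous Sobolev functions, so a continuous~$f$ lies
in~$\cD$ exactly when $f\circ\pi\in W^{1,2}(\Int P)$. The restrictions
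to~$G$ of these functions are the continuous functions for which
$f\circ\pi\in H^{1/2}(\partial P)$, and $\int df\wedge dg$ is the boundary
pairing $\oint_{\partial P}(f\circ\pi)\,d(g\circ\pi)$.
\end{rmk}

\subsection{Examples}

In these examples~$P$ is a square with its vertical sides paired and its
top side folded. Only the pairings on the bottom side are described.
All of the schemes are plain.

\begin{example}[Condition~\eqref{eq:new} is strictly weaker
than~\eqref{eq:old}]
This is a variant of~\cite[Example~23]{dCH2}. Let $X\subset[0,1]$ be a
Cantor set of measure zero containing $1/j$ for every $j\ge1$, and let
the bottom side be~$[0,3]$. For each gap $(a,b)$ of~$X$, with midpoint~$c$
and length~$2\ell$, pair $[2a,2a+\ell]$ with $[3-c,3-a]$, pair
$[2b-\ell,2b]$ with $[3-b,3-c]$, and fold $[2a+\ell,2b-\ell]$.

The scar is a copy of~$[0,1]$, with an edge of length~$\ell$ attached at
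each~$c$ and one further arc attached at~$0$. The singular set is~$X$. If
$q\in X$ and $|c-q|<r$, then the gap with midpoint~$c$ lies within~$2r$
of~$q$. Hence $m(q;r)\le8r$, and~$S$ is a Riemann paper surface. However,
any clopen $\Lambda\ni0$ contains $1/j$ for all large~$j$. Thus
$\operatorname{cm}_\Lambda(0;r)\ge\sqrt r$ for small~$r$,
and~\eqref{eq:old} fails.
\end{example}

\begin{example}[Stars]\label{ex:star}
Let~$K$ be an infinite compact null subset of the bottom side which
contains both its endpoints. Fold each gap of~$K$, and call the resulting
sphere~$S_K$. Since the gaps have full measure, $\pi(K)$ is a single
point~$q$, and it is the only singular point. The scar is a star with
center~$q$, and $d_G(\pi(x),q)$ is the distance from~$x$ to~$K$
along~$\partial P$. If the gaps have lengths~$\ell_n$, then for small~$r$
\begin{equation}\label{eq:star}
m(q;r)=2r+\sum_n\min(\ell_n,2r).
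\end{equation}
Rearranging the gaps does not change the isometry type of the scar.
\end{example}

\begin{example}[The metric on the scar does not decide]
\label{ex:symmetric}
Let $t_n=1/n$ and $K=\{0\}\cup\{\pm t_n:n\ge1\}$. It will be shown that~$q$
is polar in~$S_K$, so that~$S_K$ is a Riemann paper surface by
Theorem~\ref{thm:char}. If the same gaps are arranged monotonically, then
there is no extension, by Theorem~\ref{thm:poly} with $p=2$.

Let~$N$ be large and work in collar coordinates. Let $\omega_n(z)$ be the
harmonic measure of $[-t_n,t_n]$ in the upper half plane, and let
$\delta(z)$ be the distance from~$z$ to $\{\pm t_n:n\le2N\}$. Put
\[
\omega=\frac1N\sum_{n=N+1}^{2N}\omega_n,\quad
\eta=\min\bigl(1,(2-N|z|)_+\bigr),\quad
\lambda=\min\Bigl(1,\bigl(\tfrac1N\ln\tfrac1\delta-1\bigr)_+\Bigr),
\]
and $f_N=\max(\eta\omega,\lambda)$. This function is Lipschitz, because it
equals~$1$ where $\delta\le e^{-2N}$. On the real axis it is even,
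symmetric on each gap, and equal to~$1$ on~$K$. It therefore defines an
element of~$\cD$ with $f_N(q)=1$, supported in $\{\rho_q\le2/N\}$.

The energy of~$\lambda$ is bounded, since each of $4N$ half disks
contributes $\pi/N$; so is that of~$\eta$. Next,
$|\nabla\omega_n|\le|z-t_n|^{-1}+|z+t_n|^{-1}$. For $N<n,k\le2N$, the integral
of $|z-t_n|^{-1}|z-t_k|^{-1}$ over $\{|z|<2/N,\ \delta>e^{-2N}\}$ is at
most~$CN$ if $n=k$. Otherwise it is at most $C(1+\ln(N/|n-k|))$, as
$|t_n-t_k|\ge|n-k|/4N^2$. These bounds sum to $O(N^2)$, so $\|df_N\|$ is
bounded. The supports shrink to~$q$, and hence $df_N\to0$ weakly in~$L^2$.
By Mazur's lemma, convex combinations of the~$f_N$ with~$N$ large have
arbitrarily small energy, as required.
\end{example}

\subsection{Proof of Theorem~\ref{thm:integral}}

In this section~$C$ denotes constants which depend only on~$P$ and its
collar.

\subsubsection{Cutoff functions}
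Let $\cD_0\subset\cD$ consist of the functions which are smooth on~$\Omega$
and locally constant near~$\Sigma$.

\begin{lem}\label{lem:flat}
If $f\in\cD$ and $f(\Sigma)$ is null, then there are $f_n\in\cD_0$ with
$\|df_n-df\|\to0$. If $0\le f\le1$, they can be chosen with $0\le f_n\le1$,
with $f_n=0$ near $\{f=0\}$, and with $f_n=1$ near $\{f=1\}$.
\end{lem}

\begin{proof}
Let~$O_n$ be the $1/n$-neighborhood of the compact null set
$f(\Sigma)\cup\{0,1\}$. For large~$n$ put
$\theta_n(t)=c_n\int_0^t1_{\R\sm O_n}$, where $c_n\to1$ is chosen so that
$\theta_n(1)=1$. Since $df=0$ almost everywhere on the preimage of a null
set, $d(\theta_n\circ f)\to df$ in~$L^2$. The function $\theta_n\circ f$ is
locally constant near $\Sigma\cup f^{-1}\{0,1\}$, and it remains to mollify
it on a compact part of~$\Omega$.
\end{proof}

\begin{lem}\label{lem:cap}
Let $q\in G$ and $0<4r<R\le\bh$. There is $f\in\cD_0$ with $0\le f\le1$,
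equal to~$1$ on $\{\rho_q\le r\}$ and supported in $\{\rho_q<R\}$, such that
\[
\|df\|^2\le C\left(\int_{4r}^R\frac{ds}{m(q;s)}\right)^{-1}.
\]
\end{lem}

\begin{proof}
Put $r_k=2^{-k}R$ and $w_k=r_k/m(q;r_k)$, and let~$n$ be greatest with
$r_{n+1}\ge r$. Let $f_k=\min(1,(2-2\rho_q/r_k)_+)$. In collar coordinates
$\{\rho_q<r_k\}$ has area $r_km(q;r_k)$, so $\|df_k\|^2\le C/w_k$. The
forms~$df_k$ are orthogonal, so $\sum_0^nw_kf_k/\sum_0^nw_k$ has energy at
most $C/\sum_0^nw_k$. Now $w_k\ge\int_{r_k}^{2r_k}ds/m(q;s)$ and $r_n<4r$.
Remark~\ref{rmk:lip} and Lemma~\ref{lem:flat} complete the proof.
\end{proof}

\begin{lem}\label{lem:extend}
Let~$U$ be an admissible disk such that~\eqref{eq:new} holds on
$\Sigma\cap U$. Then every univalent $\Phi\colon U\sm\Sigma\to\csph$
extends to a continuous injection $U\to\csph$.
\end{lem}

\begin{proof}
Let~$\gamma$ be a smooth Jordan curve in $U\sm\Sigma$. An annular
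neighborhood of~$\gamma$ is mapped onto one of~$\Phi(\gamma)$. Hence the two
components of $U\sm(\Sigma\cup\gamma)$ are mapped to opposite sides
of~$\Phi(\gamma)$, and no cluster value of~$\Phi$ at a point
of~$\Sigma\cap U$ lies on~$\Phi(\gamma)$.

Fix $q\in\Sigma\cap U$ and a closed disk $B\subset U\sm\Sigma$. By
Lemma~\ref{lem:cap} there is $f\in\cD_0$ with $\|df\|<\veps$, supported in
$U\sm B$ and equal to~$1$ on a connected neighborhood~$N$ of~$q$. By the
coarea formula and the Cauchy--Schwarz inequality, some regular level
$\{f=t\}\subset\Omega$ with $0<t<1$ has image of spherical length at most
$\veps\sqrt{4\pi}$. This level is a finite union of Jordan curves, and one
of them,~$\gamma$, separates~$N$ from~$B$. For small~$\veps$, one side
of~$\Phi(\gamma)$ has diameter $O(\veps)$. That side cannot
contain~$\Phi(B)$, so it contains $\Phi(N\sm\Sigma)$. Thus~$\Phi$ extends
continuously. The extension is injective by the first paragraph, since
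any two points of~$U$ are separated by a Jordan curve in $U\sm\Sigma$.
\end{proof}

\subsubsection{The area inequality}
Call an admissible disk~$U$ \emph{small} if some neighborhood of
$\Sigma\cap U$ in~$G$ is contained in a ball which is a metric tree. Every
singular point lies in arbitrarily small disks of this kind.

\begin{lem}\label{lem:area}
Let~$\Phi$ be a bounded chart on a small admissible disk~$U$. Put
$K=\Sigma\cap U$, and $\mu(A)=\Area\Phi(A)$ for Borel sets $A\subset K$.
Then, for some $r_0>0$,
\[
\int_K\int_0^{r_0}\frac{dr}{m(q;5r)}\,d\mu(q)\le C\Area\Phi(U).
\]
In particular, if~\eqref{eq:new} holds on~$K$ then~$\Phi(K)$ has zero area.
\end{lem}

\begin{proof}
Assume $K\ne\emptyset$. Choose $r_0<\bh$ so that $\{\rho_K\le r_0\}\subset U$
and $B_G(K;r_0)$ lies in the tree. Fix $r<r_0$.

Pick a root~$o$ of the tree and write $|x|=d_G(o,x)$. Give $x\in K$ the
label $(j,a)$, where $j=\lfloor|x|/r\rfloor$ and~$a$ is the point of the
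arc $[o,x]$ with $|a|=(j-1)_+r$. The labels partition~$K$ into Borel
\emph{pieces} of diameter at most~$4r$. There are finitely many, because
the tree has finite length. Suppose that $d_G(x,y)<r$ and that~$x$ has
label $(j,a)$. The arcs $[o,x]$ and $[o,y]$ then agree up to distance
$(|x|-r)_+$ from~$o$, so $a\in[o,y]$. Given~$y$, there are at most three
possible values of~$j$, and each determines~$a$. Therefore \emph{no point
belongs to $B_G(A;r)$ for more than three pieces~$A$}.

For a piece~$A$, let $f=(1-\rho_A/r)_+$ and
\[
Q_A=\{\rho_A<r\}=\pi^{-1}(B_G(A;r))\times[0,r).
\]
For $0<t<1$ let $L(t)$ be the Hausdorff $1$-measure of $\Phi(\{f=t\})$.
This set contains the boundary of the bounded open set
$\Phi(\{f>t\})\supset\Phi(A)$. Both coordinate projections of the open set
therefore have measure at most~$L(t)$, and $\mu(A)\le L(t)^2$. By
Remark~\ref{rmk:lip}, almost every level of~$f$ misses~$\bV$. The coarea
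formula on the flat surface $U\sm\bV$ now gives
\[
\mu(A)^{1/2}\le\int_0^1L(t)\,dt\le\frac Cr\int_{Q_A}|\Phi'|,
\]
where the derivative is taken in the Euclidean coordinate of~$P$.
Since $\int_0^r(h/r)^{-1/2}dh=2r$, the Cauchy--Schwarz inequality yields
\[
\mu(A)\le C\,\frac{\mG(B_G(A;r))}{r}\int_{Q_A}(h/r)^{1/2}|\Phi'|^2.
\]
For each $q\in A$ the set $B_G(A;r)$ lies in $B_G(q;5r)$. Summing over
the pieces, and using the bound on overlaps, gives
\[
\int_K\frac{d\mu(q)}{m(q;5r)}\le
\frac Cr\int_{U\cap\{0<h<r\}}(h/r)^{1/2}|\Phi'|^2.
\]
Integrate over $0<r<r_0$. The result follows because
$\int_h^\infty(h/r)^{1/2}\,dr/r=2$ for every $h>0$.
\end{proof}

\subsubsection{Completion of the proof}
Let $U\subset W$ be a small admissible disk and $K=\Sigma\cap U$. Every
univalent $\Psi\colon U\sm K\to\csph$ extends to an embedding of~$U$, by
Lemma~\ref{lem:extend}. Moreover $\Psi(K)$ has zero area: shrink~$U$
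slightly, make~$\Psi$ bounded by a M\"obius transformation, and apply
Lemma~\ref{lem:area}.

Koebe's uniformization theorem for planar surfaces provides such a map.
Its extension is not onto, so there is a chart~$\Phi$ on~$U$. Put
$E=\Phi(K)$, and let~$H$ be univalent on $\C\sm E$. By the previous
paragraph applied to $H\circ\Phi$, the map~$H$ extends to a continuous and
locally injective self-map of~$\csph$, with $H(E)$ of zero area. This
extension is open and hence onto. So~$E$ has absolute area zero, and by
Theorem~\ref{thm:AS} any other chart on~$U$ is holomorphically compatible
with~$\Phi$. As~$U$ was arbitrary, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:char}}

The main task is to construct a chart on an admissible disk~$U$ assuming
statement~a), which is in force until Section~\ref{sec:finish}. Let
$\cD(U)$ be the space of continuous functions on~$\ol U$ which lie in
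$W^{1,2}_{\mathrm{loc}}(U\sm\Sigma)$ and have finite energy. Cutting off
near~$\partial U$ shows that the Stokes identity holds for two such
functions if one has compact support in~$U$.

Let $u_0=\cos\theta$, where~$\theta$ is a smooth angular parameter
on~$\partial U$, and let~$\mathcal A$ be the non-empty set of functions
in~$\cD(U)$ with boundary values~$u_0$. Call $g\in\mathcal A$
\emph{monotone} if every component of each set $\{g>t\}$ or $\{g<t\}$
meets~$\partial U$. By the choice of~$u_0$, these sets are then connected,
and $|g|\le1$.

\subsubsection{A continuous minimizer}
The first lemma is a form of Lebesgue's straightening procedure.

\begin{lem}\label{lem:mono}
For each $g\in\mathcal A$ there is a monotone element of~$\mathcal A$ with
no greater energy.
\end{lem}

\begin{proof}
Put $g^-(x)=\sup_\gamma\min_\gamma g$ and $g^+(x)=\inf_\gamma\max_\gamma g$,
where~$\gamma$ ranges over paths in~$\ol U$ from~$x$ to~$\partial U$. Then
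$g^-\le g\le g^+$, with equality on~$\partial U$. For any path~$\sigma$
from~$x$ to~$y$, $|g^\pm(x)-g^\pm(y)|\le\osc_\sigma g$. Hence $g^\pm$ is
continuous and, in local coordinates on $U\sm\Sigma$, is absolutely
continuous on almost every line, with partial derivatives dominated by
those of~$g$. So $g^\pm\in\mathcal A$ and $\|dg^\pm\|\le\|dg\|$.

The set $\{g^->t\}$ is the union of the components of $\{g>t\}$ which
meet~$\partial U$, and similarly for $\{g^+<t\}$. To see that $(g^-)^+$ is
monotone, it is therefore enough to show that if all components of
$\{g>t\}$ meet~$\partial U$, then so do all components of $\{g^+>t\}$. Let
$g^+(x)>t\ge g(x)$. The function~$g^+$ is locally constant on the open set
$\{g^+>g\}$. Follow a path from~$x$ until it first leaves that set. It stays
in $\{g^+>t\}$ and ends at a point where $g=g^+(x)>t$, as required.
\end{proof}

\begin{lem}\label{lem:osc}
Let $g\in\mathcal A$ be monotone. Let $f\in\cD$ be supported in~$U$ and
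equal to~$1$ on a connected open set~$N$. Then $\osc_Ng\le\|df\|\,\|dg\|$.
\end{lem}

\begin{proof}
Let $\inf_Ng<a<b<\sup_Ng$ and $\tilde g=\max(a,\min(b,g))$. The set
$Y=\{g<a\}\cup N\cup\{g>b\}$ is connected and open in~$\ol U$, and
$f\,d\tilde g=d\tilde g$ on~$Y$. By monotonicity there is a smooth
cross cut of~$U$ in $Y\sm\Sigma$, from a boundary point where $g<a$ to one
where $g>b$. Thicken it to a smooth rectangle $R\cong[0,1]^2$ in
$Y\sm\Sigma$, meeting~$\partial U$ in its left and right sides, with $g<a$ on
the first and $g>b$ on the second.

Let~$\chi$ be the vertical coordinate on~$R$, extended continuously by~$0$
and~$1$ to the two components of $\ol U\sm R$. Integration along the
horizontal lines of~$R$ gives
\[
\int f\,d\chi\wedge d\tilde g=\int_Rd\chi\wedge d\tilde g=\pm(b-a).
\]
By the Stokes condition for~$\chi f$ and~$\tilde g$, the left side equals
$-\int\chi\,df\wedge d\tilde g$. Hence $b-a\le\|df\|\,\|dg\|$.
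\end{proof}

\begin{lem}\label{lem:min}
The energy has a monotone minimizer~$u$ in~$\mathcal A$.
\end{lem}

\begin{proof}
Take a minimizing sequence of monotone functions~$u_n$. By the
parallelogram law, $du_n$ converges in~$L^2$. Every point of~$U$ is polar,
so the sequence is equicontinuous in~$U$ by Lemma~\ref{lem:osc}. A
subsequence converges locally uniformly in~$U$ to a function~$u$, with
$du=\lim du_n$ and
\begin{equation}\label{eq:EL}
\int\langle du,dg\rangle=0\qquad\text{for all $g\in\cD$ supported in }U.
\end{equation}
In particular~$u$ is harmonic on $U\sm\Sigma$. Its Sobolev trace on the
smooth curve~$\partial U$ is~$u_0$, so it is continuous up to~$\partial U$.
Thus~$u$ is a minimizer in~$\mathcal A$. The minimizer is unique by strict
convexity, and is therefore monotone by Lemma~\ref{lem:mono}.
\end{proof}

\subsubsection{The chart}
Let~$V$ be an admissible disk with $\ol V\subset U$, and let
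$\varphi\colon\R\to\R$ be smooth. Then
\begin{equation}\label{eq:green}
\int_{V\sm\Sigma}\varphi'(u)\,|du|^2=\oint_{\partial V}\varphi(u)\,{*du}.
\end{equation}
Indeed, take $\eta\in\cD_0$ supported in~$V$ and equal to~$1$ near
$\Sigma\cap V$. Apply~\eqref{eq:EL} to $\eta\varphi(u)$ and Green's formula to
$(1-\eta)\varphi(u)$, and add. The case $\varphi=1$ shows that~$*du$ has no
periods on the planar surface $U\sm\Sigma$. So there is a non-constant
holomorphic function $\Phi=u+iv$ on $U\sm\Sigma$.

\begin{lem}\label{lem:chart}
$\Phi$ extends to a chart on~$U$.
\end{lem}

\begin{proof}
Given $t\in\R$, let $\varphi_\veps$ be a smooth increasing function equal
to~$0$ below $t-\veps$ and to~$1$ above $t+\veps$.

\emph{Univalence.} Suppose that $\Phi(z_1)=\Phi(z_2)$ with $z_1\ne z_2$.
As~$\Phi$ is open and has countably many critical values, it may be
assumed that neither point is critical. Put $t=u(z_1)$. The sets
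$\{u>t\}$ and $\{u<t\}$ meet $U\sm\Sigma$ in connected sets. So there is an
admissible disk~$V$, with $\ol V\subset U$, whose boundary meets $\{u=t\}$
only at~$z_1$ and~$z_2$, crossing it transversally. With
$\varphi=\varphi_\veps$, the right side of~\eqref{eq:green} tends to
$\pm(v(z_2)-v(z_1))=0$ as $\veps\to0$. But $\Phi(V\sm\Sigma)$ contains a
square centered on the line $\operatorname{Re}w=t$, so for small~$\veps$ the
left side is at least the side length of that square. This is a
contradiction.

\emph{Images of disks.} For admissible~$V$ with $\ol V\subset U$, let~$J_V$
be the bounded Jordan domain with boundary $\Phi(\partial V)$. Taking
$\varphi(s)=s$ in~\eqref{eq:green} gives
\[
\Area\Phi(V\sm\Sigma)=\oint_{\partial V}u\,dv=\pm\Area J_V.
\]
The sign must be positive, so $\Phi(\partial V)$ is positively oriented.
Hence the connected set $\Phi(V\sm\Sigma)$ lies in~$J_V$, and it has full
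measure there. It follows that disjoint disks give disjoint domains, and
that $\ol{V'}\subset V$ implies $\ol{J_{V'}}\subset J_V$.

\emph{Singular points.} Let $q\in\Sigma\cap U$ and $t=u(q)$, and let
$V_n$ be admissible disks shrinking to~$q$ with $\ol{V_{n+1}}\subset V_n$.
The set $I=\bigcap J_{V_n}=\bigcap\ol{J_{V_n}}$ is a continuum. Since~$u$ is
continuous, it is a segment or point of the line $\operatorname{Re}w=t$. Let
$f\in\cD$ be non-negative, supported in~$U$, and equal to~$1$ on some~$V_n$.
For small~$\veps$, the domain~$J_{V_n}$ contains $I+[-\veps,\veps]$. The full
measure property, and~\eqref{eq:EL} applied to $f\varphi_\veps(u)$, give
\[
|I|\le\int f\varphi_\veps'(u)\,|du|^2
=-\int\varphi_\veps(u)\langle df,du\rangle\le\|df\|\,\|du\|.
\]
Since~$q$ is polar, $I$ is a point, which is taken to be~$\Phi(q)$. Then
$\Phi(V)\subset J_V$ for every~$V$. This makes the extended map continuous,
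and also injective, as distinct points lie in disjoint admissible disks.
\end{proof}

\subsubsection{Completion of the proof}\label{sec:finish}

\emph{a) implies b).} Cover~$\Sigma$ by disjoint admissible disks. The
charts of Lemma~\ref{lem:chart}, together with those of~$\Omega$, define an
extension. Let $\Phi\colon U\to\C$ be one of these charts and
$E=\Phi(\Sigma\cap U)$. Let $f\in\cD$ be supported in~$U$, and extend
$F=f\circ\Phi^{-1}$ by zero. Let~$\alpha$ be the $L^2$ form equal to~$dF$
off~$E$ and to~$0$ on~$E$. Smooth functions on the extension belong
to~$\cD$, so the Stokes condition gives $\int\alpha\wedge d\psi=0$ for
every test function~$\psi$ on~$\C$. Hence $\alpha=dw$ for some
$w\in W^{1,2}_{\mathrm{loc}}(\C)$. As $\C\sm E$ is connected, $w$ can be
chosen equal to~$F$ off~$E$.

If~$F$ is smooth and equal to~$x$ near~$E$, then $F-w$ has compact support
and $0=\int\partial_x(F-w)=\Area E$. Consequently $F=w$ almost everywhere
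for every~$f$ as above. A partition of unity gives
$\cD\subset W^{1,2}(S)$.

\emph{b) implies a) and c).} Points are polar because there is an
extension. The Stokes condition follows from the density of smooth
functions in $W^{1,2}(S)$ and the fact that~$\Sigma$ has zero area.
Let~$\Psi$ be a bounded chart of any extension. It has finite energy, being
injective. After multiplication by a smooth cutoff its real and imaginary
parts lie in~$\cD$, so $\Psi\in W^{1,2}_{\mathrm{loc}}$ for the extension
in~b). Also $\bar\partial\Psi=0$ almost everywhere, so~$\Psi$ is holomorphic
by Weyl's lemma. The extension is therefore unique.

\emph{Countable singular sets.} If $f\in\cD_0$, then~$df$ is a smooth closed
form with compact support in~$\Omega$, so $\int df\wedge dg=0$ for all
$g\in\cD$. If~$\Sigma$ is countable, Lemma~\ref{lem:flat} extends this to
all $f\in\cD$. Since c) makes every point polar, it implies~a).

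\emph{c) implies b) in general.} Let~$\Phi$ be a chart of the extension on
an admissible disk~$U$, and $E=\Phi(\Sigma\cap U)$. If~$H$ is a
homeomorphism of~$\C$ which is conformal off~$E$, then using $H\circ\Phi$
on~$U$ defines another extension. By uniqueness~$H$ is conformal. Thus~$E$
is conformally removable. It has zero area by the measurable Riemann
mapping theorem, and Theorem~\ref{thm:announced} with a partition of
unity gives $\cD\subset W^{1,2}(S)$. \qed

\section{Failure of existence and of uniqueness}\label{sec:failure}

\subsection{Sharpness of the integral condition}

For the stars of Example~\ref{ex:star}, $m(q;r)$ is the length of the
$r$-neighborhood of~$K$, and~\eqref{eq:new} is a classical test for~$K$ to
have zero logarithmic capacity~\cite{Car}. The proof below uses a binary
arrangement of gaps which goes back to Besicovitch and Taylor~\cite{BT}.

\begin{thm}\label{thm:sharp}
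Let $\ell_1\ge\ell_2\ge\cdots>0$ be summable. Then $S_K$ is a Riemann paper
surface for every~$K$ with these gap lengths if and only if the
function~\eqref{eq:star} satisfies~\eqref{eq:new}. If it does not, then
some~$S_K$ has no extension.

Consequently, let~$\Theta$ be continuous, concave and increasing, with
$\Theta(0)=0$ and $\int_0dr/\Theta(r)<\infty$. Then there is a paper sphere
with no extension whose only singular point satisfies
$m(q;r)\le\Theta(r)$ for all small~$r$.
\end{thm}

\begin{proof}
In view of Theorem~\ref{thm:integral}, suppose that the integral
converges. Start with an interval~$I_1$ of length $\sum\ell_n$. Divide
each~$I_n$ into~$I_{2n}$, a gap of length~$\ell_n$, and~$I_{2n+1}$, in that
order, so that~$|I_n|$ is the sum of the~$\ell_j$ over~$n$ and its
descendants. Say that~$I_n$ has level~$k$ if $2^k\le n<2^{k+1}$. The
resulting Cantor set~$K$ is null. It carries a probability
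measure~$\sigma$ giving mass~$2^{-k}$ to each interval of level~$k$.

Put $s_k=2^{-k}\sum_{n\ge2^k}\ell_n$. Each gap is at least as long as the
average gap of the next level, so every interval of level~$k$ has length
at least~$s_{k+1}$. Given small~$r$, let~$k$ be least with $s_k\le2r$.
By~\eqref{eq:star}, $m(q;r)\le2^{k+1}r+2^ks_k\le2^{k+2}r$. The intervals of
level $k-2$ are longer than~$2r$, so $(x-r,x+r)$ meets at most two of them.
Hence, for every~$x$,
\[
\sigma(x-r,x+r)\le2^{3-k}\le32\,r/m(q;r).
\]
Integration against $dr/r$ shows that~$\sigma$ has bounded logarithmic
potential on~$K$, so~$K$ has positive capacity. If~$q$ were polar,
reflection in collar coordinates would give continuous functions of
arbitrarily small energy, equal to~$1$ on~$K$ and supported in a fixed
disk. This is impossible, so there is no extension.

For the last statement, note that $\Theta'(r)\to\infty$ as $r\to0$. Choose
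the~$\ell_n$ so that $\#\{n:\ell_n>2r\}=\lfloor\Theta'(r)/2\rfloor-1$ for
almost every small~$r$. They are summable, and differentiating
\eqref{eq:star} shows that $\Theta(r)/2\le m(q;r)\le\Theta(r)$ for
small~$r$.
\end{proof}

\subsection{Polynomially decreasing lengths}

In the next theorem $\pi^{-1}(q)$ can be countable, and the obstruction
is different. One circuit around~$q$ carries the logarithmic scale~$\tau$
to a scale exponential in~$\tau$, so that there are many curves spiralling
quickly into~$q$. A similar mismatch of scales underlies Oikawa's examples
of hyperbolic weldings~\cite{Oik}.

\begin{thm}\label{thm:poly}
Parameterize an arc of~$\partial P$ by arc length. Let $t_n\downarrow0$ be
points of it, with $\ell_n=t_n-t_{n+1}\asymp n^{-p}$ for some $p>1$. Suppose
that, for some $c>0$,
\[
\pi(-s)=\pi(t_1+s)\ \ (0<s<c),\qquad
\pi(t_n-s)=\pi(t_{n+1}+s)\ \ (0<s<c\ell_n).
\]
Then $q=\pi(0)$ is not polar, and there is no extension.
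\end{thm}

\begin{rmk}
In~\cite[Example~21]{dCH2}, the bottom side of a square is divided into
blocks accumulating at a corner. The two end segments of each block,
which make up a fixed proportion of it, are paired, and the rest is
filled with folds accumulating at one end. Theorem~\ref{thm:poly} applies
at the corner if the block lengths are comparable to~$n^{-p}$. It applies
at the accumulation point in each block if the fold lengths are. The
question in~\cite[Remark~22]{dCH2} thus has a negative answer whichever
sequence is made polynomial.
\end{rmk}

\begin{proof}
Let $f\in\cD$, and let~$F$ be $f\circ\pi$ in collar coordinates. Write
$\cE(x;a,b)$ for the energy of~$F$ in the half annulus $a<|z-x|<b$. Below,
$C$ is independent of~$f$. The Cauchy--Schwarz inequality on semicircles
gives
\begin{equation}\label{eq:semi}
\int_a^b|F(x-s)-F(x+s)|^2\,\frac{ds}s\le\pi\,\cE(x;a,b).
\end{equation}
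Also, for $0<a<b$,
\begin{equation}\label{eq:radial}
\int_0^1|F(x-\theta b)-F(x+ae^{-\theta})|^2\,d\theta
\le C\bigl(1+\ln(b/a)\bigr)\,\cE(x;0,b).
\end{equation}
To see this, let $M(r)$ be the mean of~$F$ on the semicircle of radius~$r$
about~$x$. The trace inequality gives
$r^{-1}\int_{-r}^r|F(x+s)-M(r)|^2ds\le C\cE(x;0,r)$ for $r=a$ and $r=b$.
Integration along radii gives $|M(b)-M(a)|^2\le\ln(b/a)\,\cE(x;a,b)$.

Fix a large~$N$ and put $\tau_0=-\ln t_N$. For $\tau\ge\tau_0$ write
$e^{-\tau}=t_n-\theta\ell_n$ with $n\ge N$ and $0\le\theta<1$, and define
$T(\tau)=n+\theta$. This function is continuous, and
$T'=e^{-\tau}/\ell_n\asymp n$ because $t_n\asymp n^{1-p}$. If~$N$ is large
enough, then $T'\ge4$ and $T(\tau)\ge\tau+1$.

Put $\phi(\tau)=F(-e^{-\tau})$, $\Delta=\phi-\phi\circ T$ and
$s=e^{-n-\theta}$. For large~$N$ the identifications give
$F(t_{i+1}+s)=F(t_i-s)$ for all $i<n$, and $F(t_1+s)=F(-s)$. Therefore
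\begin{align*}
\Delta(\tau)={}&\bigl[F(-e^{-\tau})-F(e^{-\tau})\bigr]
+\bigl[F(t_n-\theta\ell_n)-F(t_n+s)\bigr]\\
&+\sum_{i<n}\bigl[F(t_i-s)-F(t_i+s)\bigr].
\end{align*}
The square of each of the three terms has integral at most $C\|df\|^2$
over $(\tau_0,\infty)$. For the first, this is~\eqref{eq:semi}. For the
second, use $d\tau\asymp d\theta/n$ and~\eqref{eq:radial} with $a=e^{-n}$ and
$b=\ell_n$. The resulting bound is $C\sum_{n\ge N}\cE(t_n;0,\ell_n)$, and these
half disks have bounded overlap since $\ell_n\asymp n^{-p}$. For the third,
the factor~$n$ from the Cauchy--Schwarz inequality cancels the factor
$1/n$ in~$d\tau$, and~\eqref{eq:semi} gives the bound
\[
C\sum_{n\ge N}\sum_{i<n}\cE(t_i;e^{-n-1},e^{-n}).
\]
These half annuli are pairwise disjoint when~$N$ is large.

Since $\phi(\tau)\to f(q)$ as $\tau\to\infty$, it follows that
$\phi-f(q)=\sum_{j\ge0}\Delta\circ T^j$. Composition with~$T$ has norm at
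most $1/2$ on $L^2(\tau_0,\infty)$, so
\[
\|\phi-f(q)\|_{L^2(\tau_0,\infty)}\le C\|df\|.
\]
Now $\pi^{-1}(q)$ is compact and null. If $f(q)=1$ and~$f$ is supported
close enough to~$q$, then $\phi=0$ on a set of measure at least~$1$, and so
$\|df\|\ge1/C$.
\end{proof}

\subsection{A paper sphere with many extensions}

The preceding examples with countable singular set satisfy the Stokes
condition but have a non-polar point. In the next one every point is
polar and, by Theorem~\ref{thm:char}, the Stokes condition fails. The
construction is in the spirit of Bishop's theorem that conformally
balanced trees approximate every continuum~\cite{Bis}.

\begin{thm}\label{thm:nonunique}
There is a plain paper-folding scheme on a square whose paper sphere has
uncountably many extensions.
\end{thm}

\begin{proof}
\emph{A balanced continuum.} Let $E\subset\C$ be a Cantor set of positive
area. For each~$k$, cover~$E$ by finitely many Jordan domains of diameter
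less than~$1/k$, each meeting~$E$, whose boundaries avoid~$E$. Let~$\Gamma_k$
be the union of the boundaries and $\delta_k=\dist(\Gamma_k,E)$. Choose a
finite $(\delta_k/k)$-dense set $Z_k\subset\Gamma_k$ with at least two
points. Then $Z=\bigcup Z_k$ accumulates exactly on~$E$.

Apply Theorem~\ref{thm:cheb} to $Z_1\cup\dots\cup Z_n$, obtaining a
tree~$K_n$, a Green's function~$g_n$, and $R_n=(2\,\partial g_n/\partial z)^2$.
The capacities of the~$K_n$ are bounded, so the trees lie in a fixed
disk. By Beurling's estimate $g_n\le C\dist(\cdot,K_n)^{1/2}$. Along a
subsequence, $K_n$ therefore converges to a continuum $K\supset E\cup Z$,
and~$g_n$ converges locally uniformly to a function~$g$ which vanishes
on~$K$, is harmonic elsewhere, and has a logarithmic pole at~$\infty$.
Since $\int_{\{g_n<t\}}|R_n|=2\pi t$, it may also be assumed that $R_n\to R$
locally uniformly on the connected set $\C\sm(E\cup Z)$. The limit is
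integrable on bounded sets, and so has at most simple poles on~$Z$. It
equals $(2\,\partial g/\partial z)^2$ off~$K$, and is not identically zero.
Thus $\C\sm K$ has no bounded component, as~$g$ would vanish there.

The set $X=E\cup Z\cup\{R=0\}$ is compact, and its points outside~$E$ are
isolated, so it is totally disconnected. Near a point of $K\sm X$, take
coordinates $w_n=\int\sqrt{R_n}$ converging to $w=\int\sqrt R$. In a
$w_n$-rectangle, $K_n$ consists of vertical segments, between which~$g_n$ is
a positive affine function of $\operatorname{Re}w_n$ with slope~$\pm1$. There
can be only one segment, so $g_n=|\operatorname{Re}w_n-c_n|$. Hence
\begin{equation}\label{eq:balanced}
g=|\operatorname{Re}w-c|
\end{equation}
locally, and $K\sm X$ is a union of open analytic arcs. A continuum
which is locally connected outside a totally disconnected closed set is
locally connected. So the Riemann map~$\psi$ from $\{|\zeta|>1\}$ onto
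$\C\sm K$ extends continuously, taking the unit circle onto~$K$.

By~\eqref{eq:balanced} and the identity $g\circ\psi=\ln|\zeta|$, each closed
subarc of $K\sm X$ has two preimage arcs, which~$\psi$ identifies
isometrically with reversal of orientation. Moreover $\psi^{-1}(X)$ is
null. Indeed, Brownian motion from~$\infty$ must reach~$\Gamma_k$ before~$E$.
It is then within $\delta_k/k$ of~$K$, and by Beurling's estimate it
travels a further distance~$\delta_k$ without meeting~$K$ with probability
$O(k^{-1/2})$. So~$E$ has zero harmonic measure, as does the countable set
$X\sm E$.

\emph{The scheme.} Let~$P$ be a square of perimeter~$2\pi$. Map it onto
$\{|\zeta|\ge1\}\cup\{\infty\}$, with the spherical metric, by an
orientation-preserving bi-Lipschitz map which preserves arc length on
the boundary. Let $\Psi\colon P\to\csph$ be the composition with~$\psi$.
Subdividing $K\sm X$ into arcs, with the images of the corners among the
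division points, gives a paper-folding scheme on~$P$. Distinct fibers
of~$\psi$ on the circle are unlinked, since external rays do not cross.
The scheme is therefore plain.

The maps~$\Psi$ and~$\pi$ have the same fibers. If $\Psi(x)\ne\Psi(y)$,
separate these values by a smooth function on~$\csph$ which is locally
constant near~$X$. Its composition with~$\Psi$ is Lipschitz, so
$\pi(x)\ne\pi(y)$ by Remark~\ref{rmk:lip}. If $x\ne y$ and $\Psi(x)=\Psi(y)$,
then almost every point of a boundary arc from~$x$ to~$y$ is paired within
that arc. Choose finitely many paired subsegments covering all but
length~$\veps$ of it. Walk from~$x$ to~$y$, jumping to the paired point
whenever one of these subsegments is reached. As the pairings are
unlinked, the distance walked is at most~$\veps$. So $\pi(x)=\pi(y)$.

\emph{The extensions.} Thus~$\Psi$ induces a homeomorphism $S\to\csph$, again
denoted~$\Psi$. It is quasiconformal on $S\sm G$, and hence on~$\Omega$ by
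Theorem~\ref{thm:facts}~d). In particular $\Psi(G\sm\Sigma)$ has zero area.
Since $E\subset\Psi(G)$, the set $\Psi(\Sigma)$ has positive area. Extend the
Beltrami coefficient of~$\Psi^{-1}$ from $\Psi(\Omega)$ to~$\csph$ by a
constant~$\kappa$ with $|\kappa|<1$, and let~$H_\kappa$ be a quasiconformal
homeomorphism with this coefficient. Each $H_\kappa\circ\Psi$ is conformal
on~$\Omega$, and so defines an extension. These extensions are distinct,
because $H_\kappa\circ H_{\kappa'}^{-1}$ is not conformal when
$\kappa\ne\kappa'$.
\end{proof}

\section{Modulus of continuity}\label{sec:modulus}

In~\cite{dCH2} the rate of divergence of~\eqref{eq:old} gives a modulus of
continuity for uniformizing maps. The integral~\eqref{eq:new} does the
same at points of the scar.

\begin{thm}
There are constants $c,C>0$, depending only on~$P$ and its collar, with
the following property. Let $q\in G$ and $R\le\bh$, and let~$\Phi$ be a chart
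on $\{\rho_q<R\}$ with $|\Phi|<M$. If $0<t<R/C$ and $d_S(q,z)\le t$, then
\[
|\Phi(z)-\Phi(q)|\le8M\exp\left(-c\int_{Ct}^R\frac{ds}{m(q;s)}\right).
\]
\end{thm}

\begin{proof}
By Remark~\ref{rmk:lip}, $C$ can be chosen so that $\rho_q(z)\le r$, where
$r=Ct/4$. Let~$f$ be given by Lemma~\ref{lem:cap}. As~$f$ is locally
constant near~$\Sigma$, the function $f\circ\Phi^{-1}$ is smooth, is
compactly supported in $\{|w|<M\}$, and has energy $\|df\|^2$. It equals~$1$
on the continuum $\Phi(\{\rho_q\le r\})$, which contains~$\Phi(z)$
and~$\Phi(q)$. Gr\"otzsch's inequality~\cite{LV} gives
\[
\|df\|^{-2}\le\frac1{2\pi}\ln\frac{8M}{|\Phi(z)-\Phi(q)|},
\]
and the result follows from the bound in Lemma~\ref{lem:cap}.
\end{proof}

\end{document}
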